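\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\card}{card}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Pow}{\mathcal{P}}

\begin{document}

\title[Non SCH by a Hidden Collapse]{Violating the Singular Cardinals
Hypothesis by a Hidden Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of a theorem of \textsc{Gitik} and \textsc{Koepke}:
  every ground model of ZFC + GCH has a cardinal preserving extension
  satisfying ZF in which GCH holds below $\aleph_\omega$ while
  $\Pow(\aleph_\omega)$ maps onto a prescribed cardinal $\lambda$. We split
  $\aleph_\omega$ generically into countably many pieces and label the
  equivalence classes of the pieces by a generic collapse $\omega\to\lambda$.
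  A finite permutation of the pieces shows that the collapse contributes no
  sets of ordinals to the model generated by the labelling.
\end{abstract}

\maketitle

In \cite{GK}, \textsc{Moti Gitik} and \textsc{Peter Koepke} showed that in the
absence of the axiom of choice a \emph{surjective} failure of the singular
cardinals hypothesis needs no large cardinals. We give a new and
self-contained proof of their result.

\begin{theorem}\label{main}
  Suppose that the ground model $V$ satisfies $\mathrm{ZFC}+\mathrm{GCH}$ and
  that $\lambda>0$ is a cardinal of $V$. Then $V$ has an extension
  $N\models\mathrm{ZF}$ with the same cardinals and cofinalities, in which
  $\Pow(\aleph_n)$ is in bijection with $\aleph_{n+1}$ for every $n<\omega$,
  and $\Pow(\aleph_\omega)$ can be mapped onto $\lambda$.
\end{theorem}

The earlier constructions adjoin $\lambda$ many subsets of $\aleph_\omega$ by
a forcing specially designed so that these sets have few initial segments. In
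\cite{GK} this is achieved by linking and independence requirements on
conditions. \textsc{Vladimir Kanovei} \cite{Kanovei} reworked that proof in
terms of three families of transformations. \textsc{Anne Fernengel} and
\textsc{Koepke} obtained much more general \textsc{Easton}-like theorems,
using labelled trees in \cite{FK1} and a generalisation of the linked forcing
in \cite{FK2}. In these arguments one must also show that small subfamilies of
the new sets are generic for some other, cardinal preserving forcing.

Here we use only \emph{countably} many generic subsets of $\aleph_\omega$, and
$\lambda$ enters only through a collapse which labels them. The forcing is
the product of two textbook partial orders. Nothing has to be linked, no
genericity of subfamilies has to be verified, and all sets of ordinals of $N$
lie in one extension of $V$ which does not depend on $\lambda$.

The equivalence relation of Section~2 and the form of the definition of $N$
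are taken from \cite{GK}. Lemma~\ref{easton} is the usual product argument of
\textsc{Easton} \cite{Easton}, also used in \cite{GK}. The idea of hiding a
collapse comes from \textsc{Asaf Karagila} and \textsc{Philipp Schlicht}
\cite[Section~5]{KS}. Building on \textsc{Monro} \cite{Monro}, they mapped the
\textsc{Dedekind}-finite set of reals of \textsc{Cohen}'s first model onto an
arbitrary ordinal without adding sets of ordinals. Our contribution is to
make that idea work at $\aleph_\omega$ while every $\Pow(\aleph_n)$ stays
wellordered (Lemma~\ref{hiding}). No result of these papers is assumed.

\section{The forcing}

Let $V$ and $\lambda$ be as in Theorem~\ref{main}. Alephs are computed in $V$,
and $\kappa=\aleph_\omega$.

\begin{definition}
  In $V$, let $P$ be the set of partial functions $p$ from
  $[\aleph_0,\kappa)$ to $\omega$ such that
  \[ \forall n<\omega:\ \card(\dom(p)\cap\aleph_{n+1})\leqslant\aleph_n, \]
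  and let $Q$ be the set of finite partial functions from $\omega$ to
  $\lambda$. Both are ordered by $\supseteq$.
\end{definition}

So $P$ is the full product of the \textsc{Cohen} forcings at the cardinals
$\aleph_{n+1}$, and $Q$ collapses $\lambda$. Let $G\times H$ be $V$-generic
for $P\times Q$ and put $W=V[G\times H]$. By density,
\[ A=\bigcup G:[\aleph_0,\kappa)\to\omega
   \qquad\text{and}\qquad g=\bigcup H:\omega\to\lambda \]
are total functions, and $g$ takes every value below $\lambda$ infinitely
often. As usual, $G=\{p\in P\mid p\subseteq A\}$ and
$H=\{q\in Q\mid q\subseteq g\}$.

\begin{lemma}\label{easton}\leavevmode
  \begin{enumerate}[a)]
    \item For every $b\subseteq\aleph_n$ in $V[G]$ there is $R\in V$ such that
    \[ b=\{\xi\mid\exists r\subseteq A\res\aleph_n:\ (\xi,r)\in R\}. \]
    \item $V[G]$ has the same cofinalities and cardinals as $V$, and it
    satisfies $2^{\aleph_n}=\aleph_{n+1}$ for all $n<\omega$.
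  \end{enumerate}
\end{lemma}

\begin{proof}
  Splitting conditions at $\aleph_n$ gives $P\cong P'\times P''$, where the
  conditions in $P'$ have domains within $\aleph_n$ and those in $P''$ have
  domains within $[\aleph_n,\kappa)$. Correspondingly $V[G]=V[G''][G']$. By
  GCH, $\card(P')\leqslant\aleph_n$. The union of a chain of at most
  $\aleph_n$ conditions of $P''$ is a condition, so every function from
  $\aleph_n$ into $V$ which lies in $V[G'']$ lies in $V$.

  Given $b$, take a $P'$-name $\dot b\in V[G'']$ for it, and in $V[G'']$ form
  \[ R=\{(\xi,r)\in\aleph_n\times P'\mid r\Vdash\check\xi\in\dot b\}. \]
  Then $R\in V$, which proves a). Since $V$ has only $\aleph_{n+1}$ subsets of
  $\aleph_n\times P'$, all of b) follows once cofinalities are preserved.

  Suppose that $\delta$ is regular in $V$ and has cofinality $\mu<\delta$ in
  $V[G]$. As $\card(P)\leqslant 2^\kappa=\kappa^+$ in $V$, we have
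  $\delta\leqslant\kappa^+$. Since $\mu$ is regular in $V$, it equals some
  $\aleph_n$. Factor $P$ at this $n$. In $V[G'']$ the cofinality of $\delta$
  is still $>\aleph_n$. Since $\card(P')\leqslant\aleph_n$, the range of any
  map $\aleph_n\to\delta$ in $V[G]$ is covered by a subset of $\delta$ which
  lies in $V[G'']$ and has size $\leqslant\aleph_n$ there. So the range is
  bounded in $\delta$, a contradiction.
\end{proof}

\section{Labelling the $A_i$}

For $i<\omega$ let $A_i=A^{-1}\{i\}\subseteq\kappa$. For
$x,y\in\Pow(\kappa)^{V[G]}$ put
\[ x\sim y\quad\text{iff}\quad
   \exists n<\omega:\ (x\sd y)\setminus\aleph_n\in V, \]
where $\sd$ is symmetric difference. If $n$ is a witness then so is every
larger number. Together with $x\sd z=(x\sd y)\sd(y\sd z)$ this shows that
$\sim$ is an equivalence relation.

\begin{lemma}\label{distinct}
  If $i\neq j$ then $A_i\nsim A_j$.
\end{lemma}

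\begin{proof}
  Let $n<\omega$, $v\in\Pow(\kappa)^V$ and $p\in P$. Pick
  $\xi\in[\aleph_{n+1},\kappa)\setminus\dom(p)$. Extend $p$ by giving $\xi$
  the value $i$ if $\xi\notin v$, and a value other than $i,j$ if $\xi\in v$.
  The extension forces $(A_i\sd A_j)\setminus\aleph_n\neq v$.
\end{proof}

We can therefore give the class of $A_i$ the label $g(i)$: the set
\[ F=\{(x,g(i))\mid i<\omega,\ x\in\Pow(\kappa)^{V[G]},\ x\sim A_i\} \]
is a function with range $\lambda$.

\section{The symmetric submodel}

Formulas, including those of the forcing language, may use a predicate for
$V$. Let
\[ N=\mathrm{HOD}^W(V\cup\{F\}\cup\dom(F)). \]
That is, $X\in N$ iff every member of the transitive closure of $\{X\}$ is
definable in $W$ from finitely many parameters in $V\cup\{F\}\cup\dom(F)$.

\begin{lemma}\label{model}
  $N$ is a transitive model of $\mathrm{ZF}$ with $V\subseteq N$. It contains
  a surjection from $\Pow(\kappa)^N$ onto $\lambda$, and it contains every
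  bounded subset of $\kappa$ which lies in $V[G]$.
\end{lemma}

\begin{proof}
  The first assertion is standard. $N$ is transitive, includes $V$, and is
  closed under the \textsc{G\"odel} operations. By reflection it is definable
  in $W$ from $F$, so $N\cap W_\alpha\in N$ for every rank $\alpha$. A
  transitive class with these closure properties satisfies ZF
  \cite[Theorem~13.9]{Jech}.

  Clearly $F\in N$, and extending $F$ by the value $0$ gives the surjection.
  If $b\in V[G]$ is a bounded subset of $\kappa$, then $A_0$ and $A_0\sd b$
  both belong to $\dom(F)$, so $b\in N$.
\end{proof}

The parameters from $\dom(F)$ can be replaced by one of the sets
\[ A^{(n)}=\{(\xi,i)\in A\mid \xi<\aleph_n\ \text{or}\ i<n\}. \]

\begin{lemma}\label{presentation}
  Every $X\in N$ is definable in $W$ from $F$, some $v\in V$, and some
  $A^{(n)}$.
\end{lemma}

\begin{proof}
  Let $x\sim A_i$. For all sufficiently large $n>i$ we have
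  $x=A_i\sd b\sd w$ with $b\in\Pow(\aleph_n)^{V[G]}$ and $w\in V$. Both $A_i$
  and $A\res\aleph_n$ can be read off from $A^{(n)}$. So by
  Lemma~\ref{easton}\,a), $x$ is definable from $A^{(n)}$ and parameters in
  $V$. Take $n$ large enough for the finitely many $x$ which occur in a
  definition of $X$, and collect the parameters from $V$ in a tuple $v$.
\end{proof}

\section{Hiding the collapse}

\begin{lemma}\label{hiding}
  Every set of ordinals in $N$ belongs to $V[G]$.
\end{lemma}

\begin{proof}
  Let $X\in N$ be a subset of the ordinal $\gamma$. By
  Lemma~\ref{presentation} write
  \[ X=\{u<\gamma\mid W\models\varphi(u,v,F,A^{(n)})\}. \]
  Let $\dot F$ and $\dot A^{(n)}$ be canonical names: under any generic filter
  they denote the objects defined as above from that filter. Put
  \[ X'=\{u<\gamma\mid\exists p\in G\ \exists q\in Q:\
     q\supseteq g\res n\ \wedge\
     (p,q)\Vdash\varphi(\check u,\check v,\dot F,\dot A^{(n)})\}. \]
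  Since $g\res n\in V$, we have $X'\in V[G]$. Since $g\res n\in H$, the
  forcing theorem gives $X\subseteq X'$. It remains to show $X'\subseteq X$.

  Let $p,q$ witness $u\in X'$. We shall move the generic filter so that it
  contains $(p,q)$, without changing $W$, $F$ or $A^{(n)}$. As $g$ takes every
  value infinitely often, there are pairwise distinct $j_i\notin\dom(q)$, for
  $i\in\dom(q)\setminus n$, with $g(j_i)=q(i)$. Let $\sigma$ be the
  permutation of $\omega$ which exchanges each such $i$ with $j_i$ and moves
  nothing else. Then
  \[ \sigma\in V,\qquad\sigma=\sigma^{-1},\qquad\sigma\res n=\mathrm{id},
     \qquad q\subseteq g\circ\sigma. \]
  For $r\in P$ define $r^*\in P$, with the same domain as $r$, by
  \[ r^*(\xi)=\begin{cases}
       r(\xi), & \text{if }\xi\in\aleph_n\cup\dom(p);\\
       \sigma(r(\xi)), & \text{otherwise.}
     \end{cases} \]
  The maps $r\mapsto r^*$ and $s\mapsto s\circ\sigma$ are automorphisms of $P$
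  and $Q$ which lie in $V$. Hence they carry $G\times H$ to a $V$-generic
  filter $G^*\times H^*$ with
  \[ V[G^*]=V[G]\qquad\text{and}\qquad V[G^*\times H^*]=W. \]
  Mark the objects defined from this filter by a star. Then $A^*$ arises from
  $A$ by the rule for $r^*$, and $g^*=g\circ\sigma$. Since $p^*=p$ and
  $q\subseteq g^*$, we have $(p,q)\in G^*\times H^*$.

  \smallskip\noindent
  (1) $(A^*)^{(n)}=A^{(n)}$.\\
  \emph{Proof}. $A^*$ and $A$ agree below $\aleph_n$, and the permutation
  $\sigma$ fixes every $i<n$. \emph{qed}(1)

  \smallskip\noindent
  (2) $F^*=F$.\\
  \emph{Proof}. The relation $\sim$ depends only on $V$ and $V[G]$, so it is
  unchanged. Let $i<\omega$. The sets $A^*_i$ and $A_{\sigma(i)}$ agree
  outside $\aleph_n\cup\dom(p)$, while on $\dom(p)$ both $A^*$ and $A$ equal
  $p$. Thus
  \[ (A^*_i\sd A_{\sigma(i)})\setminus\aleph_n
     =(p^{-1}\{i\}\sd p^{-1}\{\sigma(i)\})\setminus\aleph_n\in V. \]
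  So $A^*_i$ and $A_{\sigma(i)}$ have the same equivalence class, and $F^*$
  and $F$ give it the same label $g^*(i)=g(\sigma(i))$. As $i$ varies, these
  classes exhaust both domains. \emph{qed}(2)

  \smallskip
  By the forcing theorem for $G^*\times H^*$ and by (1) and (2),
  $W\models\varphi(u,v,F,A^{(n)})$. Hence $u\in X$.
\end{proof}

\section{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  A function between ordinals is coded by a set of ordinals. So by
  Lemma~\ref{hiding} every such function in $N$ lies in $V[G]$. Since
  $V\subseteq N$, Lemma~\ref{easton}\,b) shows that $N$ has the cardinals and
  cofinalities of $V$. In particular $\kappa=\aleph_\omega^N$.

  In $V[G]$ take a bijection $\aleph_{n+1}\to\Pow(\aleph_n)^{V[G]}$. It is
  coded by a subset of $\aleph_{n+1}$, so it lies in $N$ by
  Lemma~\ref{model}. Its range is all of $\Pow(\aleph_n)^N$ by
  Lemma~\ref{hiding}. Finally, Lemma~\ref{model} provides ZF and the
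  surjection onto $\lambda$.
\end{proof}

\section{Discussion and Remarks}

The size of $\Pow(\kappa)$ in $N$ is easily bounded. In $V[G]$ we have
$2^\kappa=\kappa^{\aleph_0}=\kappa^+$, because $\kappa$ is a strong limit
there and $P$ adds no countable sequences. By Lemma~\ref{hiding}, $N$ has no
injection of $\kappa^{++}$ into $\Pow(\kappa)$. This agrees with the result of
\textsc{Arthur Apter} and \textsc{Koepke} \cite{AK} that \emph{injective}
failures need large cardinals. If $\lambda\geqslant\kappa^+$, then $P\times Q$
has size $\lambda$ and preserves $\lambda^+$, so $\Pow(\kappa)^N$ cannot be
mapped onto $\lambda^+$, even in $W$.

The analogue for $\aleph_{\omega_1}$ with dependent choices is stated in
\cite[Theorem~2]{GK}; see also \cite{FK2}. Our argument gives it as well.

\begin{theorem}
  For $V$ and $\lambda$ as in Theorem~\ref{main}, $V$ has an extension
  $N\models\mathrm{ZF}+\mathrm{DC}$ with the same cardinals and cofinalities,
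  in which $\mathrm{GCH}$ holds below $\aleph_{\omega_1}$ and
  $\Pow(\aleph_{\omega_1})$ can be mapped onto $\lambda$.
\end{theorem}

\begin{proof}
  Put $\kappa=\aleph_{\omega_1}$ and let $i,j,n$ range over $\omega_1$
  throughout. Let $P$ consist of the partial functions $p$ from
  $[\aleph_1,\kappa)$ to $\omega_1$ with
  $\card(\dom(p)\cap\aleph_{n+1})\leqslant\aleph_n$ for all $n$, and let $Q$
  consist of the countable partial functions from $\omega_1$ to $\lambda$.
  Then $g$ takes every value $\aleph_1$ times. As $P\times Q$ is countably
  closed,
  \[ \text{every $\omega$-sequence in $W$ of elements of $V$ lies in $V$.}
     \tag{$*$} \]
  The proof of Lemma~\ref{easton} applies whenever $\aleph_n$ is regular. It
  gives a) and $2^{\aleph_n}=\aleph_{n+1}$ for these $n$, and the preservation
  of all cofinalities. A singular cardinal $\mu<\kappa$ is then a strong limit
  of cofinality $\omega$ in $V[G]$, so $2^\mu=\mu^{\aleph_0}=\mu^+$ there by
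  $(*)$.

  Define $\sim$ and $F$ as before. In the definition of $N$, allow also all
  $\omega$-sequences in $W$ of elements of $\dom(F)$ as parameters.
  Lemmas~\ref{distinct} and~\ref{model} keep their proofs. Given a sequence
  $(X_k)_{k<\omega}\in W$ of elements of $N$, choose in $W$ a definition of
  each $X_k$ over some rank $W_{\alpha_k}$. By $(*)$ the ordinals $\alpha_k$,
  the formulas and the parameters from $V$ form a single element of $V$, and
  the sequences from $\dom(F)$ merge into one. So $N$ is closed under
  $\omega$-sequences in $W$ and inherits DC from $W$.

  In Lemma~\ref{presentation}, one successor ordinal $n<\omega_1$ serves for
  countably many $x\in\dom(F)$, and the resulting sequence of parameters lies
  in $V$ by $(*)$. In Lemma~\ref{hiding}, $g\res n$ is countable and $\sigma$
  moves countably many points, so both lie in $V$ by $(*)$. The rest of that
  proof and Section~5 are unchanged.
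\end{proof}

\end{document}
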